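\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ham}{\mathit{Ham}}
\newcommand{\ed}{\mathit{ed}}
\newcommand{\del}{\mathit{del}}
\newcommand{\jump}{\mathit{jump}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\defproblem}[3]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\vspace{2mm}}

\begin{document}
\title{Restricted Approximate Covers and Seeds\\ in Cubic and Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
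\maketitle

\begin{abstract}
The $k$-coverage of a string $C$ in a text $T$ counts the positions of $T$ that lie in a factor within distance $k$ of $C$.
If all positions do, $C$ is a $k$-approximate cover of $T$.
A $k$-approximate seed may also overhang the ends of $T$.
The restricted approximate cover (seed) problem asks, for each factor of a text of length $n$, for the least $k$ that makes it a $k$-approximate cover (seed).

K\k{e}dzierski and Radoszewski (2020) solved these problems, and computed the $k$-coverage of all factors, in $\Oh(n^3\sqrt{n\log n})$ time under weighted edit distance.
They asked whether truly subcubic time is possible for restricted covers and seeds under Hamming distance.

We compute restricted approximate covers and seeds in $\Oh(n^{2.73})$ time under Hamming distance, in $\Oh(n^{2.81})$ time under Levenshtein distance, and in $\Oh(n^3)$ time for arbitrary edit costs.
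The time is truly subcubic for integer costs up to $n^{1-\epsilon}$, whereas costs up to $n$ require $n^{3-o(1)}$ time under the 3-Orthogonal Vectors hypothesis.
We compute the $k$-coverage of all factors in near-optimal $\Ot(n^2)$ time under Levenshtein distance and in $\Ot(n^{2.5})$ time for arbitrary costs.
The exponent $2.5$ is optimal for combinatorial algorithms under the Boolean matrix multiplication conjecture.
\end{abstract}

\section{Introduction}
A string with no short period can still consist of overlapping copies of one short string, called its \emph{cover}~\cite{AE}.
If the copies may extend beyond the ends of the text, one speaks of a \emph{seed}~\cite{IMP}.
Shortest covers and seeds can be found in linear time~\cite{AFI,Seeds}.
A single error can destroy them, which motivates covering the text by occurrences within distance $k$.

Sim et al.~\cite{Sim} and Christodoulakis et al.~\cite{Chr} introduced such \emph{$k$-approximate} covers and seeds and proved that finding them is NP-hard.
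They also proposed the \emph{restricted} problems, in which the candidates are the factors of the text and the least feasible $k$ is sought for each of them.
Their algorithms take $\Oh(n^3)$ time under Hamming distance and $\Oh(n^4)$ time under edit distance.

The closest work to ours, and the source of the best earlier bounds that we know of, is by K\k{e}dzierski and Radoszewski~\cite{KR}.
They lowered the time for edit distance to $\Oh(n^3\sqrt{n\log n})$.
They also defined $k$-coverage and computed it for all factors in $\Oh(n^2)$, $\Oh(n^3)$ and $\Oh(n^3\sqrt{n\log n})$ time under Hamming, Levenshtein and weighted edit distance, respectively.
They left open whether their algorithms are optimal, and whether the restricted problems under Hamming distance can be solved in $\Oh(n^{3-\epsilon})$ time.

We obtain the following results. All algorithms are deterministic, and $\Ot$ hides factors polylogarithmic in $n$.
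\begin{enumerate}
\item Restricted approximate covers and seeds under Hamming distance take $\Oh(n^{2.73})$ time, which answers the question of~\cite{KR}. (See Section~\ref{sec:ham}.)

\item The $k$-coverage of all factors takes $\Ot(n^2)$ time under Levenshtein distance, $\Ot(n^2W)$ time for integer costs at most $W$, and $\Ot(n^{2.5})$ time for arbitrary costs.
These algorithms are combinatorial. (See Section~\ref{sec:cov}.)

\item Restricted approximate covers and seeds under edit distance take $\Oh(n^3)$ time for arbitrary costs, $\Oh(n^{3-\epsilon/2500})$ time for integer costs at most $n^{1-\epsilon}$, and $\Oh(n^{2.81})$ time under Levenshtein distance. (See Section~\ref{sec:res}.)

\item Three reductions limit further progress. (See Section~\ref{sec:hard}.)
Under the 3-Orthogonal Vectors hypothesis, the restricted problems with integer costs at most $n^\alpha$ are truly subcubic if and only if $\alpha<1$.
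A truly subcubic combinatorial algorithm for result~1 would refute the combinatorial clique conjecture.
A combinatorial improvement of the exponent $2.5$ in result~2 would refute the Boolean matrix multiplication conjecture.
\end{enumerate}

Planar distance structures and Monge matrices are established tools for weighted edit distance~\cite{CGMW,CKW}, and near-cubic bounds follow from them fairly directly.
Our subcubic bounds rest on monotonicity properties of covering.
For the restricted problems we also use fast min-plus products as black boxes.
The full range of costs up to $n^{1-\epsilon}$ relies on the recent algorithm of Alman and Vassilevska Williams~\cite{AV}.

Amir et al.~\cite{Amir} use the name approximate cover for an exact cover of a string close to $T$. Our results do not concern that notion.

\section{Preliminaries}
Let $T$ be a string of length $n$, indexed from 0, and let $T[a,b)=T[a]\ldots T[b-1]$.
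We write $\rev(U)$ for the reverse of $U$ and $\Ham$ for the Hamming distance.
Substitutions, deletions and insertions have non-negative costs $c(x,y)$, $c(x,\varepsilon)$ and $c(\varepsilon,y)$, with $c(x,x)=0$.
Costs can be looked up, added, subtracted and compared in constant time.
The edit distance $\ed(U,V)$ is the least cost of an alignment of $U$ with $V$.
Our algorithms do not need $c$ to be a metric, but it is one in our reductions.
Costs are \emph{$W$-bounded} if they are integers at most $W$ and all insertions and deletions cost at least 1.
Levenshtein distance has 1-bounded costs.

For a distance $d$, a \emph{$k$-occurrence} of $C$ in $Y$ is an interval $[i,j)$ with $d(C,Y[i,j))\le k$.
The \emph{$k$-coverage} of $C$ in $Y$ is the size of the union of these intervals, and $C$ is a \emph{$k$-approximate cover} of $Y$ if this size is $|Y|$.
Following~\cite{KR}, we treat \emph{$k$-approximate seeds} of $T$ as $k$-approximate covers of $\diamondsuit^nT\diamondsuit^n$.
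The wildcard $\diamondsuit$ matches every letter at cost 0, and we let its insertion cost 1.
The customary conditions $|C|<n$ for covers and $2|C|\le n$ for seeds only discard a part of the output.

\defproblem{Factor $k$-Coverage}{A string $T$, a distance $d$ and a threshold $k$}{The $k$-coverage in $T$ of each factor $T[a,b)$}
\defproblem{Restricted Approximate Covers/Seeds}{A string $T$ and a distance $d$}{For each factor $T[a,b)$, the least $k$ for which it is a $k$-approximate cover/seed of $T$}

In the algorithms, $Y=\diamondsuit^nT\diamondsuit^n$ for seeds and $Y=T$ otherwise. For a position $p$ of $Y$, let
\[\kappa(a,b,p)=\min_{i\le p<j} d(T[a,b),Y[i,j)),\qquad K(a,b)=\max_p\kappa(a,b,p).\]
The restricted problems ask for all values $K(a,b)$.
Let $\del(a)=c(T[a],\varepsilon)$ and $\Delta(a,b)=\sum_{a\le r<b}\del(r)$.
An alignment with a string of length $L$ deletes all but at most $L$ letters, and one can always delete everything and insert $Y[p]$. This gives the following bounds.

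\begin{observation}\label{obs:len}
For $W$-bounded costs, every $k$-occurrence of $T[a,b)$ has length at least $(\Delta(a,b)-k)/W$, and $\kappa(a,b,p)\le\Delta(a,b)+W$.
\end{observation}

\subsection{Algorithmic Toolbox for Min-Plus Products}
The min-plus product of matrices $P$ and $Q$ has entries $\min_z(P[a,z]+Q[z,b])$.
Let $\omega(1,\gamma,1)$ be the exponent of ordinary multiplication of an $n\times n^\gamma$ matrix by an $n^\gamma\times n$ matrix.
We use $\omega=\omega(1,1,1)<2.372$~\cite{ADVXXZ} and $\omega(1,0.725,1)<2.175$.
The latter follows by convexity from the bounds for $\gamma=0.7$ and $\gamma=0.75$ in~\cite{LU}.

\begin{fact}[{\cite[Theorem 1.1]{JPSX}, derandomizing \cite{CDXZ,Durr}}]\label{f:mono}
Let $0<\gamma\le1$, let $P$ be an $n\times n^\gamma$ integer matrix, and let $Q$ be an $n^\gamma\times n$ matrix with non-decreasing rows and non-negative integer entries of size $\Oh(n)$.
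Their min-plus product can be computed deterministically in $n^{(2+\gamma+\omega(1,\gamma,1))/2+o(1)}$ time.
\end{fact}

\begin{fact}[\cite{AV}]\label{f:av}
The min-plus product of two $n\times n$ matrices with integer entries of absolute value $n^{\Oh(1)}$ can be computed deterministically in $\Oh(n^{2.9995})$ time.
\end{fact}

A matrix $P$ is \emph{Monge} if $P[i,j]+P[i',j']\le P[i,j']+P[i',j]$ whenever $i<i'$ and $j<j'$.
The SMAWK algorithm~\cite{SMAWK} finds all row minima, or all column minima, of an $r\times s$ Monge matrix with $\Oh(r+s)$ operations and entry evaluations.

\subsection{Algorithmic Toolbox for Edit Distance}
The \emph{alignment graph} has a vertex $(r,x)$ for each row $r\in[0,n]$ and column $x\in[0,|Y|]$.
Its vertical, horizontal and diagonal edges lead from $(r,x)$ to $(r+1,x)$, $(r,x+1)$ and $(r+1,x+1)$.
They have weights $\del(r)$, $c(\varepsilon,Y[x])$ and $c(T[r],Y[x])$.
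We also add the reverse of every horizontal edge, all with one weight exceeding the sum of the original weights.
Let $D$ denote distance in this planar graph.
A shortest path uses as few added edges as possible, so it stays between the columns of its endpoints.
For $i\le j$ we have $D((a,i),(b,j))=\ed(T[a,b),Y[i,j))$.
For fixed $a\le b$, the matrix of all values $D((a,i),(b,j))$ is Monge, because crossing paths share a vertex.

We decompose both dimensions.
A \emph{frame} consists of a power of two $h$, a \emph{middle row} $m\le n$ that is an odd multiple of $h$, and the row sets $\A=[m-h,m]$ and $\B=[m,\min(m+h,n)]$.
Every pair $a<b$ lies in $\A\times\B$ for some frame: take the $m\in(a,b]$ divisible by the highest power of two.
Over all frames, $\sum h=\Oh(n\log n)$ and $\sum h^2=\Oh(n^2)$.

A \emph{range} $R$ is a dyadic interval of columns, truncated at $|Y|$, whose left and right halves $R^-$ and $R^+$ are both non-empty.
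The total size of the ranges is $\Oh(|Y|\log|Y|)$.
Every non-empty interval $[i,j)$ \emph{belongs} to the unique range with $i\in R^-$ and $j\in R^+$.
It then contains a position $p\in R^-$ exactly if $i\le p$, and a position $p\in R^+$ exactly if $p<j$.

\begin{lemma}\label{l:prop}
After $\Ot(n^2)$ preprocessing, the following are supported for every frame, $a\in\A$ and $b\in\B$.
\begin{enumerate}
\item[(i)] Any distance $D((a,i),(m,x))$ or $D((m,x),(b,j))$ is returned in $\Oh(\log n)$ time.
\item[(ii)] Given a column interval $R$ and numbers $f(i)$ on a non-empty subset of $R$, the values $\min_i(f(i)+D((a,i),(b,j)))$ for all $j\in R$ are returned in $\Ot(|R|)$ time. The roles of $i$ and $j$ can be exchanged.
\item[(iii)] The value $K(a,b)$ is returned in $\Ot(n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Klein's structure~\cite{Klein} is built for a planar digraph with $v$ vertices and non-negative weights in $\Oh(v\log v)$ time.
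It returns distances from or to vertices of the outer face in $\Oh(\log v)$ time.
Building it for both halves of every frame gives (i).
For (ii), apply SMAWK from row $a$ to row $m$, and again from row $m$ to row $b$.

For (iii), consider each range $R$.
Using (ii), compute $\min_{j\in R^+}D((a,i),(b,j))$ for $i\in R^-$ and $\min_{i\in R^-}D((a,i),(b,j))$ for $j\in R^+$.
Prefix minima of the former and suffix minima of the latter give, for each $p\in R$, the cheapest interval that contains $p$ and belongs to $R$.
Minimizing over the ranges gives all values $\kappa(a,b,p)$.
\end{proof}

A \emph{box} is a rectangular part of the graph, without the added edges.
Its \emph{inputs} are the vertices on its top and left sides, and its \emph{outputs} are those on its bottom and right sides.

\begin{fact}[\cite{CLZ}]\label{f:box}
Suppose that all input-to-output distances of a box with sides at most $g$ are stored.
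Given numbers $f(z)$ on the inputs, the values $\min_z(f(z)+D(z,z'))$ for all outputs $z'$ can be computed in $\Oh(g)$ time.
Here $z$ runs over the inputs that reach $z'$ within the box.
\end{fact}

\section{Restricted Approximate Covers and Seeds under Hamming Distance}\label{sec:ham}
For a shift $e\in[-n,|Y|]$, let $S[e,x]$ count the indices $0\le r<x$ such that $Y[r+e]$ exists and does not match $T[r]$.
Whenever the shifted factor exists,
\[\Ham(T[a,b),Y[a+e,b+e))=S[e,b]-S[e,a].\]
As in algorithms for maximum witnesses of Boolean products~\cite{CKL}, we split the shifts into groups of $g=\lceil n^\gamma\rceil$ consecutive values.
For each group we compute the minimum of $S[e,b]-S[e,a]$ over the group, for all $a,b$.
The rows of $S$ are non-decreasing and bounded by $n$, so this is one application of Fact~\ref{f:mono}.

We test whether $K(a,b)\le k$ greedily.
Let $\ell=b-a$ and start with $p=0$.
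While $p<|Y|$, find the rightmost $k$-occurrence $[i,i+\ell)$ containing $p$ and set $p:=i+\ell$.
Reject if there is none.
One step searches an interval of at most $\ell$ shifts.
It suffices to scan two partial groups, the minima of the complete groups, and one complete group, which takes $\Oh(g+\ell/g)$ time.

\begin{theorem}\label{t:ham}
If $\gamma\le1$ and $\omega(1,\gamma,1)\le3\gamma$, then \textsc{Restricted Approximate Covers/Seeds} under Hamming distance can be solved in $n^{2+\gamma+o(1)}$ time.
In particular, $\Oh(n^{2.73})$ time suffices.
\end{theorem}
\begin{proof}
The total time for the products has exponent $1-\gamma+(2+\gamma+\omega(1,\gamma,1))/2\le2+\gamma$.
In the greedy test, the occurrence chosen after the one for $p$ starts beyond $p$, so two steps advance by more than $\ell$.
A test thus takes $\Oh(ng/\ell+n/g)$ time.
Binary search on $k$ for all factors takes $\Ot(n^2g+n^3/g)$ time, which is $\Ot(n^2g)$ since $\gamma\ge2/3$.
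Finally, $\gamma=0.725$ satisfies the assumption.
\end{proof}

\section{Computing $k$-Coverage under Edit Distance}\label{sec:cov}
Fix a frame.
Call a path \emph{cheap} if it costs at most $k$ and uses no added edges.
For $a\in\A$, $b\in\B$ and a position $p$, we define two thresholds.
\begin{itemize}
\item $\lambda(b,p)$ is the least row of $\A$ from which a cheap path leads through some $(m,x)$ to some $(b,j)$ with $x\le p<j$. It is $m+1$ if there is no such row.
\item $\rho(a,p)$ is the greatest row of $\B$ reached by a cheap path from some $(a,i)$ through some $(m,x)$ with $i\le p<x$. It is $m-1$ if there is no such row.
\end{itemize}
Subpaths of cheap paths are cheap. Therefore
\begin{equation}\label{e:thr}
\kappa(a,b,p)\le k\quad\Longleftrightarrow\quad a\ge\lambda(b,p)\ \text{ or }\ b\le\rho(a,p).
\end{equation}
We first compute these tables in time nearly linear in their size. We then count the positions satisfying~\eqref{e:thr}.

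\subsection{Computing the Thresholds}
The next lemma gives point location in an additively weighted Voronoi diagram.
Such diagrams were used in alignment graphs by Charalampopoulos et al.~\cite{CGMW}. We give a direct construction for sites in one row.

\begin{lemma}\label{l:vor}
Given a range $R$ and numbers $f(x)$ for $x\in R^-$, one can build in $\Ot(|R|)$ time a structure that returns
$\min_{x\in R^-}(f(x)+D((m,x),(b,j)))$ for any $b\in\B$ and $j\in R$ in $\Ot(1)$ time.
\end{lemma}
\begin{proof}
Call the elements of $R^-$ sites.
At a vertex $v$ we order the sites by $f(x)+D((m,x),v)$, breaking ties in favour of smaller $x$.
The first site of a given set \emph{owns} $v$ with respect to that set.
We use two properties.
First, for $x<x'$, the columns where $x$ beats $x'$ in row $b$ form a prefix of $R$, by the Monge property.
Its length $\tau_b(x,x')$ can be found by binary search.
Second, a site that owns $v$ owns every vertex of a shortest path to $v$.
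Hence a site that owns nothing in one row, within the columns $R$, owns nothing in later rows.

Keep a sorted list of sites, initially $R^-$.
The \emph{deadline} of a site $x$ with neighbours $x^-$ and $x^+$ is the first row $b$ in which it owns nothing with respect to $\{x^-,x,x^+\}$.
This condition says that $\tau_b(x^-,x)\ge\tau_b(x,x^+)$.
By the second property, the deadline can be found by binary search. It is infinite if there is no such row, and also for the two extreme sites.

Repeatedly remove a site with the earliest finite deadline and recompute the deadlines of its neighbours.
Stamp each removal with the maximum of its deadline and the previous stamp, and keep all versions of the list in a persistent balanced tree.
With a priority queue, this takes $\Ot(|R|)$ time.

For a query in row $b$, take the list after all removals with stamps at most $b$.
Each removed site is beaten, at every vertex of this row, by one of the neighbours that it had when removed.
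Thus the removals do not change the minimum.
All remaining deadlines exceed $b$, so the values $\tau_b$ of consecutive pairs strictly increase along the list.
Binary search among these values finds the owner of $(b,j)$.
\end{proof}

\begin{lemma}\label{l:thr}
The tables $\lambda$ and $\rho$ of a frame can be computed in $\Ot(h|Y|)$ time.
If paths are confined to a block of $s$ consecutive letters of $Y$, the tables for that block take $\Ot(hs)$ time.
\end{lemma}
\begin{proof}
By symmetry we consider only $\lambda$.
Use Lemma~\ref{l:prop}(ii) to compute $F_a(x)=\min_iD((a,i),(m,x))$ for all $a\in\A$ and all $x$.
These values are non-increasing in $a$.
For each range $R$ we handle the intervals $[x,j)$ that belong to $R$.

For $b\in\B$ and $x\in R^-$, find by binary search the least $a$ with
\[F_a(x)+\min_{j\in R^+}D((m,x),(b,j))\le k.\]
The second term is supplied by Lemma~\ref{l:prop}(ii).
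Minima over $x\le p$ give the contribution of $R$ to $\lambda(b,p)$ for $p\in R^-$.

Next, build the structure of Lemma~\ref{l:vor} for each $F_a$.
For $b\in\B$ and $j\in R^+$, find by binary search the least $a$ with
\[\min_{x\in R^-}\bigl(F_a(x)+D((m,x),(b,j))\bigr)\le k.\]
Minima over $j>p$ give the contribution for $p\in R^+$.

A range takes $\Ot(h|R|)$ time, and $\lambda(b,p)$ is the least contribution of a range containing $p$.
For a block, we run the same algorithm with the block in place of $Y$.
\end{proof}

We store each array $\lambda(b,\cdot)$ and $\rho(a,\cdot)$ in a balanced tree with subtree minima and maxima.
For given $a,b$, the next position satisfying or violating either condition in~\eqref{e:thr} can then be found in $\Oh(\log n)$ time.
In particular, so can the next covered position.

For a position $p$, let $p'\ge p$ be the first position with $\rho(a,p')<b$.
Let $\jump(p)$ be the first position $p''\ge p'$ with $\lambda(b,p'')>a$.
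In both cases we take $n$ if there is none.

\begin{observation}\label{o:jump}
All positions in $[p,\jump(p))$ are covered, and every $k$-occurrence $[i,j)$ containing $p$ has $j\le\jump(p)$.
\end{observation}
\begin{proof}
The first part is~\eqref{e:thr}.
For the second, let a cheap path of the occurrence visit $(m,x)$.
Then $\rho(a,\cdot)\ge b$ on $[i,x)$, so $p'\ge x$.
Moreover, $\lambda(b,\cdot)\le a$ on $[x,j)$.
\end{proof}

\subsection{$k$-Coverage under Levenshtein Distance and Small Costs}
If $\Delta(a,b)\le k-W$, then all positions are covered by Observation~\ref{obs:len}.
Otherwise we start at the first covered position $p$.
We add $\jump(p)-p$ to the count, move to the first covered position at or after $\jump(p)$, and repeat.

\begin{theorem}\label{t:lev}
For $W$-bounded costs, \textsc{Factor $k$-Coverage} can be solved in $\Ot(n^2W)$ time.
Under Levenshtein distance it can be solved in $\Ot(n^2)$ time.
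\end{theorem}
\begin{proof}
The tables of all frames take $\Ot(n^2)$ time.
Let $p_0<p_1<p_2$ be consecutive values of $p$.
By Observation~\ref{o:jump}, an occurrence containing $p_1$ contains neither $p_0$ nor $p_2$.
If $z=\Delta(a,b)-k\ge1$, then Observation~\ref{obs:len} gives $p_2-p_0\ge z/W$, so there are $\Oh(1+nW/z)$ steps.
For fixed $a$, the values $\Delta(a,b)$ are distinct integers, so these bounds sum to $\Oh(nW\log n)$.
There remain $\Oh(W)$ values of $b$ with $-W<z<1$, each needing at most $n$ steps.
\end{proof}

\subsection{$k$-Coverage for Arbitrary Costs}
Split $Y$ into blocks of $s$ letters, the last one possibly shorter.
For a position $p$, let $\mathcal U_p\subseteq\A\times\B$ consist of the pairs $(a,b)$ for which no $k$-occurrence of $T[a,b)$ inside the block of $p$ contains $p$.
This set has a short description, because the weight of a vertical edge depends only on its row.

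\begin{lemma}\label{l:rect}
Given the threshold tables of the block of $p$, the set $\mathcal U_p$ can be partitioned into $\Oh(hs)$ rectangles in $\Ot(hs)$ time.
\end{lemma}
\begin{proof}
Write $\lambda(b)$ and $\rho(a)$ for the thresholds of $p$ in its block, and let $S_b=\{a\in\A:\rho(a)<b\}$.
By~\eqref{e:thr}, the section of $\mathcal U_p$ at $b$ is $\{a\in S_b:a<\lambda(b)\}$.
We sweep over $b$ and maintain, in balanced trees, the maximal intervals of $S_b$ and of the section.
Each interval of the section, together with its lifetime, yields one rectangle.
It suffices to show that $\Oh(hs)$ intervals are created, since removals can be charged to creations.

To pass from $b$ to $b+1$, first move the bound from $\lambda(b)$ to $\lambda(b+1)$, and then insert the elements with $\rho(a)=b$.
The initial section, the insertions and the decreases of the bound create $\Oh(h)$ intervals in total.
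When the bound increases, each new interval ends at $\lambda(b+1)-1$ or at an index $a$ with
\begin{equation}\label{e:corner}
\lambda(b)\le a\le\lambda(b+1)-2\qquad\text{and}\qquad\rho(a)<b\le\rho(a+1).
\end{equation}
We count the pairs $(a,b)$ satisfying~\eqref{e:corner}.

First consider pairs with $\del(a)\ge\del(b)$.
Fix $b$ and a path witnessing $\lambda(b)$.
Since $\lambda(b)\le a<m$, it has an edge from row $a$ to row $a+1$.
Suppose that this edge is vertical.
Remove it and everything before it, and append a vertical edge from row $b$ to row $b+1$.
The path stays cheap and witnesses $\lambda(b+1)\le a+1$, contrary to~\eqref{e:corner}.
So the edge is diagonal.
A path inside a block has at most $s$ diagonal edges, which leaves at most $s$ pairs for each $b$.

Now consider pairs with $\del(a)<\del(b)$.
Fix $a$ and a path witnessing $\rho(a+1)$.
Unless $b=\rho(a+1)$, it has an edge from row $b\ge m$ to row $b+1$.
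If this edge is vertical, remove it and everything after it, and prepend a vertical edge from row $a$.
This witnesses $\rho(a)\ge b$, again contrary to~\eqref{e:corner}.
Hence there are at most $s+1$ such pairs for each $a$.
\end{proof}

\begin{theorem}\label{t:cov}
For arbitrary costs, \textsc{Factor $k$-Coverage} can be solved in $\Ot(n^{2.5})$ time.
\end{theorem}
\begin{proof}
In each frame, compute the threshold tables for $Y$ and for all blocks, and apply Lemma~\ref{l:rect} to every position.
Label each rectangle with its position.
By inclusion--exclusion on their corners, counting the rectangles that contain a given pair and have labels in a given interval reduces to three-dimensional orthogonal range sums.
Range trees answer these in $\Ot(1)$ time after $\Ot(nhs)$ preprocessing.

Consider a pair $(a,b)$ and a block.
A jump from its first position identifies a covered prefix of the block, and a symmetric leftward jump from its last position identifies a covered suffix.
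Both jumps use the tables for $Y$.
An occurrence that meets the block but is not inside it contains its first or last position.
By Observation~\ref{o:jump}, it covers nothing between that prefix and that suffix.
So the uncovered positions of the block are exactly the positions $p$ between them with $(a,b)\in\mathcal U_p$, and one query counts them.

A frame takes $\Ot(nhs+h^2n/s)$ time, for a total of $\Ot(n^2s+n^3/s)$.
We choose $s=\lceil\sqrt n\rceil$.
\end{proof}

\section{Restricted Approximate Covers and Seeds under Edit Distance}\label{sec:res}
\subsection{Arbitrary Costs}
Lemma~\ref{l:prop}(iii) already gives $\Ot(n^3)$ time. We remove the logarithmic factors by using antidiagonal separators.

Fix a power of two $\ell\le n$ and consider factors with $\ell\le b-a<2\ell$.
For a multiple $t$ of $\ell$, let $Z_t$ consist of the vertices $(r,x)$ with $r+x\in\{t,t+1\}$, ordered by $x-r$.
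In this order, rows never increase and columns never decrease.
For a vertex $z$ with row in $[a,b]$, define
\[U_z(a,p)=\min_{i\le p}D((a,i),z),\qquad V_z(b,p)=\min_{j>p}D(z,(b,j)).\]
Both minima are attained without added edges.
Let $t$ be the least multiple of $\ell$ with $t\ge a+p$.
For $i\le p<j$ we have $a+i\le t<b+j$, so every path from $(a,i)$ to $(b,j)$ meets $Z_t$. Hence
\begin{equation}\label{e:sep}
\kappa(a,b,p)=\min_z\bigl(U_z(a,p)+V_z(b,p)\bigr),
\end{equation}
where $z$ runs over the $\Oh(\ell)$ vertices of $Z_t$ with rows in $[a,b]$.

\begin{lemma}\label{l:monge}
For fixed $a,b,t$, the matrix with entries $U_z(a,p)+V_z(b,p)$, indexed by $p$ and $z$, is Monge.
\end{lemma}
\begin{proof}
Let $p<p'$ and let $z$ precede $z'$.
Take optimal paths for $U_{z'}(a,p)$ and $U_z(a,p')$, starting in columns $i\le p$ and $i'\le p'$.
If $i'\le p$, the same paths are admissible for $U_{z'}(a,p')$ and $U_z(a,p)$.
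Otherwise $i<i'$, while the second path visits the row of $z'$ weakly to the left of $z'$.
The paths then share a vertex, and exchanging their tails gives admissible paths for $U_z(a,p)$ and $U_{z'}(a,p')$.
Thus the matrix of values $U$ is Monge. By symmetry so is that of $V$, and hence so is their sum.
\end{proof}

\begin{theorem}\label{t:cubic}
For arbitrary costs, all values $\kappa(a,b,p)$ can be computed in $\Oh(n^3)$ time.
In particular, \textsc{Restricted Approximate Covers/Seeds} can be solved in $\Oh(n^3)$ time.
\end{theorem}
\begin{proof}
Suppose that the values $U$ and $V$ are tabulated.
For each $(a,b)$ and each of the $\Oh(n/\ell)$ values of $t$, SMAWK evaluates~\eqref{e:sep} for the at most $\ell$ relevant positions in $\Oh(\ell)$ time.
This is $\Oh(n^3)$ in total.

To build the tables, first compute $\Phi_a(v)=\min_iD((a,i),v)$ for all rows $a$ and all vertices $v$ with row at least $a$.
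Dynamic programming does this in $\Oh(n^3)$ time.
A vertex $z=(r,x)\in Z_t$ is used only with $r-2\ell<a\le r\le b<r+2\ell$ and $t-\ell<a+p\le t$.
These conditions imply $x-\ell\le p<x+2\ell$.
Put $u=\max(0,x-\ell)$, so that $u\le p$.
One backward dynamic program finds, in $\Oh(\ell^2)$ time, the distances to $z$ from all vertices in rows $(r-2\ell,r]$ and columns $[u,x]$.
A path to $z$ starts in these columns or crosses column $u$. Therefore
\[U_z(a,p)=\min\Bigl(\min_{u\le i\le\min(p,x)}D((a,i),z),\ \min_{a\le r'\le r}\bigl(\Phi_a((r',u))+D((r',u),z)\bigr)\Bigr).\]
The first term is a prefix minimum and the second does not depend on $p$.
So all needed values $U_z$ take $\Oh(\ell^2)$ time.
The values $V_z$ are obtained symmetrically, using column $\min(|Y|,x+2\ell)$.
There are $\Oh(n^2/\ell)$ vertices $z$, and the resulting bounds $\Oh(n^2\ell)$ sum to $\Oh(n^3)$.
\end{proof}

\subsection{Integer Costs below $n$}
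Fix $\epsilon>0$ and assume that the costs are $W$-bounded with $W\le n^{1-\epsilon}$.
Let $\mu=(3+\omega)/2$ if $W=\Oh(1)$, and $\mu=2.9995$ otherwise.
We first handle long occurrences, with a threshold $k$ that is given only at query time.

\begin{lemma}\label{l:wide}
Let $R$ be a range of size $\sigma=n^{\Omega(1)}$ and let $g=\lceil\sigma^{1/(4-\mu)}\rceil$.
After $n^{2+o(1)}g$ preprocessing, for any $a,b,k$, the union of the $k$-occurrences of $T[a,b)$ that belong to $R$ can be found in $\Ot(g)$ time.
\end{lemma}
\begin{proof}
All these occurrences contain the position $\max R^-$, so their union is an interval.
By symmetry it suffices to find its right end.
Let $d_a(v)=\min_{i\in R^-}D((a,i),v)$.
We seek the largest $j\in R$ with $d_a(b,j)\le k$. If there is no such $j$ in $R^+$, the union is empty.
Note that $\sigma\le g^2$.

\emph{Boxes.}
Cut the part of the graph in columns $R$ along every $g$-th row and column, obtaining $\Oh(n\sigma/g^2)$ boxes.
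In each box compute, in $\Oh(g^3)$ time, the distances from all inputs and the values
\[E[z,b,j]=\min\{D(z,(b,j')):j'\ge j,\ (b,j')\text{ lies in the box}\}.\]
For each $a$, compute $d_a$ by dynamic programming down to the first cutting row $a'\ge a$, and store the suffix minima of these rows.
They answer queries with $b\le a'$.
On the leftmost column, $d_a$ is given by $\Delta$.
Fact~\ref{f:box} then yields $d_a$ on the boundaries of all boxes below row $a'$.
So far we have spent $\Oh(n\sigma g+n^2\sigma/g)=\Oh(n^2g)$ time.
In a box below row $a'$,
\begin{equation}\label{e:box}
\min\{d_a(b,j'):j'\ge j,\ (b,j')\text{ lies in the box}\}=\min_z\bigl(d_a(z)+E[z,b,j]\bigr).
\end{equation}

\emph{Products.}
For each box we tabulate~\eqref{e:box} for its leftmost column $j_0$ and all $a,b$.
This is a min-plus product with right factor $Q[z,b]=E[z,b,j_0]$.
An entry of $Q$ is infinite only if $z=(r,j_0)$ with $r>b$, and we replace such entries by $gW$.
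This does not change the result.
Indeed, removing the last letter of the first string raises the edit distance by at most $W$, so $d_a(b,j_0)\le d_a(r,j_0)+gW$.

The product splits into $\Oh(n/g)$ square products of size $\Oh(g)$.
Their entries are polynomial in $n$, and hence in $g$, so Fact~\ref{f:av} applies.
Moreover, $0\le Q[z,b]\le gW$ and $Q[z,b+1]\le Q[z,b]+W$.
If $r_0$ is the top row of the box, then $Q[z,b]+(r_0+g-b)W$ lies in $[0,2gW]$ and is non-increasing in $b$.
For $W=\Oh(1)$ we can therefore reverse the columns and apply Fact~\ref{f:mono} instead.
In both cases a square product takes $g^{\mu+o(1)}$ time.
The total is $n^2\sigma g^{\mu-3+o(1)}\le n^{2+o(1)}g$.

\emph{Queries.}
Scan the $\Oh(\sigma/g)=\Oh(g)$ box minima in row $b$ to find the last one that is at most $k$.
Then binary search for $j$ in that box, evaluating~\eqref{e:box} in $\Oh(g)$ time per step.
\end{proof}

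Short occurrences are dealt with through the quantity $\Gamma(a,b)=\Delta(a,b)-K(a,b)$.
Appending a deletion to every alignment shows that $K(a,b+1)\le K(a,b)+\del(b)$.
Thus $\Gamma(a,b)$ is non-decreasing in $b$.
It is an integer, and it is at least $-W$ by Observation~\ref{obs:len}.

\begin{theorem}\label{t:small}
For every fixed $\epsilon>0$ and $W$-bounded costs with $W\le n^{1-\epsilon}$, \textsc{Restricted Approximate Covers/Seeds} can be solved in $\Oh(n^{3-\epsilon/2500})$ time.
For $W=\Oh(1)$, and in particular under Levenshtein distance, the time is $n^{3-(3-\omega)/(8-2\omega)+o(1)}=\Oh(n^{2.81})$.
\end{theorem}
\begin{proof}
Let $\delta=(3-\mu)/(4-\mu)$ and $s=\lceil(n/W)^{1/(1+\delta)}\rceil=n^{\Omega(1)}$.
For fixed $a$, the function $\Gamma(a,\cdot)$ takes $\Oh(sW)$ values that are at most $sW$, each on an interval.
We locate these intervals by binary search, evaluating $K$ with Lemma~\ref{l:prop}(iii).
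This determines $K(a,b)$ for all pairs with $\Gamma(a,b)\le sW$ in $\Ot(n^2sW)$ time.

Every other pair has $K(a,b)<\Delta(a,b)-sW$, and we binary search for $K(a,b)$ below this bound.
For each tested $k$, all $k$-occurrences are longer than $s$ by Observation~\ref{obs:len}.
Hence they belong to ranges of size greater than $s$.
We query all such ranges with Lemma~\ref{l:wide} and check whether the returned intervals cover $Y$.
There are $\Oh(n/\sigma)$ ranges of size $\Theta(\sigma)$, and their preprocessing and queries take $n^{3+o(1)}\sigma^{-\delta}$ time in total.
Summing over the scales, the running time is
\[n^{o(1)}\bigl(n^2sW+n^3s^{-\delta}\bigr)=n^{3+o(1)}(W/n)^{(3-\mu)/(7-2\mu)}.\]
Substituting the two values of $\mu$ gives the claimed bounds.
\end{proof}

\section{Hardness of Restricted Approximate Covers and $k$-Coverage}\label{sec:hard}
The reductions below are unconditional and combinatorial. Throughout, $\tau\ge2$ is a constant.
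As usual, ``combinatorial'' informally excludes methods such as fast matrix multiplication.

\subsection{Restricted Covers and Seeds under Edit Distance}
We start from the following case of the Colorful BMM problem of~\cite{CVX}.

\defproblem{Colorful Product}{Boolean $N\times d$ matrices $A_1,\ldots,A_N$ and $d\times N$ matrices $B_1,\ldots,B_N$}{For each pair $(u,v)$, whether for every $z$ there is a $t$ with $A_z[u,t]=B_z[t,v]=1$}

In 3-Orthogonal Vectors (3-OV) we are given three sets of $N$ vectors from $\{0,1\}^d$.
We seek vectors $u,v,z$, one from each set, with $\sum_tu_tv_tz_t=0$.
Setting $A_z[u,t]=u_tz_t$ and $B_z[t,v]=v_t$ reduces this to \textsc{Colorful Product}.
The \emph{3-OV hypothesis} excludes time $N^{3-\epsilon}d^{\Oh(1)}$ for every $\epsilon>0$.\footnote{It is traditionally derived from the Strong Exponential Time Hypothesis~\cite{Wil}. We assume it directly, since a refutation of the Exponential Time Hypothesis has been announced~\cite{ETH}.}

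Let $L=2d+1$ and $G=3(N+d)+1$. Using distinct letters $\alpha_u$, $\beta_v$, $x_{z,t}$, $y_{z,t}$, $\#$, $0$ and $\$$, define
\begin{align*}
X_z&=x_{z,1}\,0\,x_{z,2}\,0\ldots x_{z,d}\,0\ \$\ 0\,y_{z,1}\,0\,y_{z,2}\ldots0\,y_{z,d},\\
T&=\alpha_N\ldots\alpha_1\,\#^L\,\beta_1\ldots\beta_N\ \ 0^{24G}\,X_1\,0^L\,X_2\,0^L\ldots X_N\,0^{24G}.
\end{align*}
Every edit involving $\$$ costs $24G$, and all other insertions and deletions cost $12G$.
For distinct letters $x,y\ne\$$, let $c(x,y)=12G+\pi(x,y)$, where $\pi$ is symmetric,
\[\pi(\alpha_u,x_{z,t})=-3(u+d-t)-A_z[u,t],\quad\pi(\beta_v,y_{z,t})=-3(v+t)-B_z[t,v],\quad\pi(\#,y)=0,\]
and $\pi=4G$ otherwise.
Non-zero costs not involving $\$$ lie in $[11G,16G]$, so $c$ is a metric.
All costs are at most $n=|T|=\Oh(Nd)$.

Consider the factor $C=\alpha_u\ldots\alpha_1\#^L\beta_1\ldots\beta_v$.
In an alignment of $C$, let the \emph{price} of a text letter $y$ be $c(\varepsilon,y)$ if it is inserted, and $c(x,y)-12G$ if it is aligned with $x$.
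The alignment costs $12G|C|$ plus its total price.
The price of $\$$ is $12G$ if it is aligned and $24G$ otherwise.

\begin{lemma}\label{l:price}
For both covers and seeds, the least total price of an occurrence of $C$ containing the letter $\$$ of $X_z$ is
$12G-3(u+v+d)-\max_t(A_z[u,t]+B_z[t,v])$.
\end{lemma}
\begin{proof}
There are $L+2(t'-t)$ letters between $x_{z,t}$ and $y_{z,t'}$.
The claimed price is attained by aligning $\alpha_u$ with $x_{z,t}$, $\beta_v$ with $y_{z,t}$, and $\#^L$ with the letters in between, for the best $t$.

Now take an optimal alignment with a factor $F$ containing this $\$$. Its price is less than $12G$.
At most $|C|$ letters have negative prices, each at least $-12G$.
Since $24G>2|C|$, a factor containing $0^{24G}$ would need more than $|C|$ insertions of zeros, which together with $\$$ is too expensive.
So $F$ contains only zeros and letters of the strings $X_{z'}$.

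Write $F=F_1F_2F_3$ according to the parts of $C$ made of letters $\alpha$, $\#$ and $\beta$.
Prices in $F_2$ are non-negative.
In $F_1$ and $F_3$, every price is at least $-G$, zeros have price at least $4G$, and non-zero letters are separated by zeros.
Thus each of these two parts contributes at least $-G$, and at least $2G$ if it contains a zero, not counting letters $\$$.
It follows that $|F_1|,|F_3|\le1$.
It also follows that $F_2$ has no insertions, so $|F_2|\le L$.

A single negative price is greater than $-3(u+v+d)$.
Hence $F_1=x_{z',t}$ and $F_3=y_{z'',t'}$, and these letters are aligned with some $\alpha_{u'}$ and $\beta_{v'}$, where $u'\le u$ and $v'\le v$.
Since $F_2$ contains our $\$$ and $|F_2|\le L$, we have $z'=z''=z$ and $t'\le t$.
The two negative prices sum to $-3(u'+v'+d+t'-t)-A_z[u',t]-B_z[t',v']$.
This is at most $-3(u+v+d)$ only if $u'=u$, $v'=v$ and $t'=t$.
\end{proof}

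The value in Lemma~\ref{l:price} is at least $10G$.
Every letter other than $\$$ is covered by a one-letter occurrence of price at most $4G$.
So the least threshold for $C$ is
\[12G(|C|+1)-3(u+v+d)-\min_z\max_t\bigl(A_z[u,t]+B_z[t,v]\bigr).\]
The last minimum equals 2 exactly when the answer for $(u,v)$ is positive.
The cost table is built in $\Oh(n^2)$ time, and we obtain the following.

\begin{theorem}\label{t:ov}
If \textsc{Restricted Approximate Covers} or \textsc{Seeds} with $n$-bounded metric costs can be solved in $\Oh(n^\tau)$ time, then \textsc{Colorful Product} and 3-OV can be solved in $\Oh((Nd)^\tau)$ time.
Under the 3-OV hypothesis, $\tau\ge3$.
\end{theorem}

\subsection{Restricted Covers and Seeds under Hamming Distance}
Following the approach of Abboud et al.~\cite{ABV} to string problems, we reduce from detecting a clique of size $3q$ in a graph with $\nu$ vertices.
The \emph{clique conjecture} states that for no $\epsilon>0$ can this be done in $\Oh(\nu^{(\omega-\epsilon)q})$ time for all large constants $q$.
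Its combinatorial version has 3 in place of $\omega$.

\begin{theorem}\label{t:clique}
If \textsc{Restricted Approximate Covers} or \textsc{Seeds} under Hamming distance can be solved in $\Oh(n^\tau)$ time, then cliques of size $3q$ can be detected in $\Oh(\nu^{(q+2)\tau})$ time for every fixed $q$.
Under the clique conjectures, $\tau\ge\omega$, and $\tau\ge3$ for combinatorial algorithms.
\end{theorem}
\begin{proof}
Choose distinct primes $p_1,\ldots,p_q\ge\nu$ of size $\Oh(\nu)$, and let $N$ be their product.
Identify $A\in\mathbb Z_N$ with the tuple of vertices $A_i=A\bmod p_i$, where residues that are at least $\nu$ stand for isolated vertices.
Call $(A,C)$ \emph{good} if $C$ is a clique of size $q$ and every $C_j$ is adjacent to every $A_i$.
It suffices to decide, for all $A,B$, whether some $C$ makes both $(A,C)$ and $(B,C)$ good.
The edges within $A\cup B$ can then be checked directly.

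There are $L=\Oh(\nu^2)$ tuples $(i,j,e,e')$ with $i,j\in[1,q]$, $e\in\mathbb Z_{p_i}$ and $e'\in\mathbb Z_{p_j}$.
Let $M_A$ consist of those for which the vertex $e'-A_j$ is adjacent to $A_i$ and, if $i\ne j$, also to $e-A_i$.
Differences are taken modulo the respective primes.
A \emph{block} is a string of two halves of length $L$, each indexed by these tuples.
A \emph{marked} position holds its offset in the block, a letter from $[1,2L]$. We use three kinds of blocks.
\begin{itemize}
\item $U_A$ marks the complement of $M_A$ in its first half and $M_A$ in its second half. Other positions hold~$0$.
\item $V_A$ marks $M_A$ in its first half and the complement in its second half. Other positions hold $0$.
\item $Q_E$ marks the $q^2$ tuples $(i,j,E_i,E_j)$ in both halves. Other positions hold $\$$.
\end{itemize}
Let $Q=Q_0\ldots Q_{N-1}$, $m=|Q|$ and
\[T=U_0\ldots U_{N-1}\ 0^{10m}\ V_0\ldots V_{N-1}\ Q^{30}\ 0^{12m}.\]
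Then $n=\Oh(\nu^{q+2})$.
Let $X$ be the factor that begins with the second half of $U_A$ and ends with the first half of $V_B$.
Its length $\ell$ lies in $[10m,12m]$, and it has at most $2m$ non-zero letters.
Let $f\le2m$ be the largest number of matches between $X$ and a factor of $Q^{30}$ of length $\ell$.

We claim that the least threshold for $X$, as a cover or a seed, is $\ell-f\ge8m$.
No smaller threshold covers the middle position of $Q^{30}$.
Conversely, a best-matching factor repeats with period $m$ and covers $Q^{30}$, except for at most $m$ positions at either end.
The remaining positions lie in the prefix or suffix of $T$ of length $13m$.
Each of these has at most $3m$ non-zero letters, so threshold $5m$ suffices there.

Matches occur only when, for some $C\in\mathbb Z_N$, every block $U_{A'}$ faces $Q_{A'+C}$ and every block $V_{B'}$ faces $Q_{B'+C}$.
Each of the $N-1-A+B$ complete blocks $U_{A'}$, $V_{B'}$ of $X$ then gives exactly $q^2$ matches.
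The two half-blocks give at most $q^2$ each, with equality exactly if $(A,C)$, respectively $(B,C)$, is good.
Thus the required $C$ exists if and only if $f=q^2(N+1-A+B)$.
\end{proof}

\subsection{$k$-Coverage under Edit Distance}
We reduce from multiplying a $t^2\times t$ matrix by a $t\times t^2$ matrix, both with entries in $\{0,1\}$.
After complementing the entries, we are given bits $A_r(I,u)$ and $B_r(J,v)$ with all indices in $[1,t]$.
For all $I,u,J,v$, we have to count the indices $r$ with $A_r(I,u)=B_r(J,v)=0$.
Put $A_r(0,u)=B_r(J,0)=0$ and
\[\eta=7t^2,\quad\zeta=4t\eta,\quad\delta=t\zeta,\quad h=2t\delta,\quad\Lambda=3h-\delta,\quad k=4t\Lambda-\delta-2t-1.\]
Let $\phi_r(0,q)=0$ and $\phi_r(u,q)=u\zeta+\eta(3q+A_r(q,u))$ for $u\in[1,t]$ and $q\in[0,t]$.
This table is non-decreasing in both arguments.

Each letter $x$ has a \emph{weight} $w(x)$, which is the cost of inserting or deleting it.
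Substitutions cost $c(x,y)=w(x)+w(y)-g(x,y)$, where $g$ is a symmetric \emph{gain}.
An alignment then costs the weight of both strings minus its total gain.
The \emph{light} letters are $H_I$, $P_u$, $S$ and $b_{J,v}$, with weights $h$, $\zeta$, $2t$ and $2$, respectively.
The \emph{heavy} letters $\hat H$, $\hat P$, $\hat S$, $\hat b_r$ and $M_{r,q}$ have weight $\Lambda$ and pairwise distance $\Lambda$.
We set $g(x,x)=2w(x)$ and
\begin{align*}
g(H_I,H_{I'})&=2h-2\delta|I-I'|,& g(H_I,\hat H)&=2h-\eta,\\
g(P_u,\hat P)&=\zeta,& g(P_u,M_{r,q})&=\phi_r(u,q)-\phi_r(u-1,q-1)\in[\zeta,2\zeta],\\
g(S,\hat S)&=4t,& g(b_{J,v},\hat b_r)&=2+B_r(J,v)-B_r(J,v-1).
\end{align*}
All other gains involving a light letter are 0.
One more letter $\#$ is at distance $k+1$ from all other letters and from $\varepsilon$.

These costs form a metric.
This is clear for the letters $H_I$ together with $\varepsilon$, and all other distances between light letters pass through $\varepsilon$.
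For heavy $y$ and light $x$, the value $c(x,y)-\Lambda$ lies in $[-w(x),w(x)]$, and it is the same for all $x=H_I$.
Hence $|c(x,y)-c(x',y)|\le c(x,x')$ whenever $x,x'$ are light or empty.
The remaining triangle inequalities follow from $2w(x)\le2h\le\Lambda$ and $\Lambda+h\le k$.

Define
\begin{gather*}
U=\prod_{I=1}^tH_I^3P_1\ldots P_t,\qquad V=\prod_{J=1}^tS\,b_{J,1}\ldots b_{J,t},\qquad E=P_t\ldots P_1H_t,\\
Y_r=\hat S^{2t-1}\,\hat b_r^{\,t}\,M_{r,t}\ldots M_{r,1}\,\hat P^t\,\hat H^{3t},\qquad
T=\rev(U)\,\#\,V\,\#\prod_{r=1}^t(E\,\#\,Y_r\,\#).
\end{gather*}
Then $n=\Theta(t^2)$.
Let $U'$ be the prefix of $U$ ending at $P_u$ in the $I$-th group, and let $V'$ be the prefix of $V$ ending at $b_{J,v}$.
Their weights are $w(U')=I(3h+\delta)-\delta+u\zeta$ and $w(V')=4tJ-2t+2v\le4t^2$.

\begin{lemma}\label{l:bmm}
The positions of $T$ not covered by $k$-occurrences of $C=\rev(U')\,\#\,V'$ are exactly those of the letters $M_{r,I}$ with $A_r(I,u)=B_r(J,v)=0$.
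\end{lemma}
\begin{proof}
Every $k$-occurrence contains exactly one $\#$, aligned with the $\#$ of $C$.
Deleting the rest of $C$ and inserting one of $\rev(U)$, $V$, $E$ next to a $\#$ costs at most $2w(U)+w(V)\le8th\le k$.
So all positions outside the strings $Y_r$ are covered.
An occurrence that meets $Y_r$ uses one of the two adjacent letters $\#$.

\emph{The $\#$ before $Y_r$.}
Here $U'$ is aligned with a prefix of $\rev(E)=H_tP_1\ldots P_t$.
Compare the cost with that of deleting $U'$.
Aligning $H_t$ with $H_{I'}$ saves $2\delta I'$, each exact match of a letter $P_i$ saves $\zeta$, and nothing else saves anything.
If $H_t$ is aligned with $H_I$, the best saving is $2\delta I+u\zeta$.
Otherwise it is at most $2\delta(I-1)+\delta$.
Thus this side costs $w(U')-2\delta I-u\zeta=I\Lambda-\delta$.

On the other side, align $V'$ with the prefix of $Y_r$ ending at $M_{r,q}$, which has $4t-q$ letters.
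We allow $q=t+1$ for the prefix ending just before $M_{r,t}$.
The letters $\hat b_r$ gain at most $3t<4t$ together, so an optimal alignment pairs all $J$ letters $S$ with letters $\hat S$.
Only $b_{J,1},\ldots,b_{J,v}$ can then be paired with $\hat b_r$, and they gain $2v+B_r(J,v)$.
The cost of both sides is therefore
\begin{equation}\label{e:left}
k+1-B_r(J,v)+(I-q)\Lambda.
\end{equation}

\emph{The $\#$ after $Y_r$.}
The letters of $V'$ gain nothing against $E$, so it is optimal to delete $V'$.
Align $U'$ with the reversed suffix $\hat H^{3t}\hat P^tM_{r,1}\ldots M_{r,q}$, where $q\in[0,t]$.
The letters $P_i$ gain at most $3\delta<2h-\eta$ together, so all $3I$ letters $H_{I'}$ are paired with letters $\hat H$.
It remains to align $P_1\ldots P_u$ with $\hat P^tM_{r,1}\ldots M_{r,q}$.
The best gain for this is $\phi_r(u,q)$.
Indeed, $\phi_r$ has the correct boundary values, is monotone, and has the gains as its diagonal differences, so it satisfies the alignment recurrence.
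The total cost is $w(V')+w(U')+(4t+q)\Lambda-3I(2h-\eta)-\phi_r(u,q)$, which equals
\begin{equation}\label{e:right}
k+\bigl(2t+1+w(V')\bigr)-\eta A_r(q,u)+(q-I)(\Lambda-3\eta).
\end{equation}
Note that $0<2t+1+w(V')\le\eta\le\Lambda-3\eta$.

Taking $q=I+1$ in~\eqref{e:left} and $q=I-1$ in~\eqref{e:right} shows that all of $Y_r$, except possibly $M_{r,I}$, is covered.
Extending an occurrence by a heavy letter adds weight $\Lambda$ and gain at most $2h$, so it does not lower the cost.
Hence $M_{r,I}$ is covered exactly if~\eqref{e:left} or~\eqref{e:right} is at most $k$ for $q=I$.
This means that $B_r(J,v)=1$ or $A_r(I,u)=1$.
\end{proof}

Each required count is thus $n$ minus the $k$-coverage of a factor of $T$.
A product of two $t^2\times t^2$ matrices is a sum of $t$ products of the above shape, which proves the following.

\begin{theorem}\label{t:bmm}
If \textsc{Factor $k$-Coverage} with polynomially bounded integer metric costs can be solved in $\Oh(n^\tau)$ time, then $N\times N$ Boolean matrices can be multiplied in $\Oh(N^{\tau+1/2})$ time.
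Hence no combinatorial algorithm has $\tau<2.5$, unless Boolean matrix multiplication has a truly subcubic combinatorial algorithm.
\end{theorem}

\section{Conclusions}
Under the 3-OV hypothesis, restricted approximate covers and seeds under weighted edit distance have exponent exactly 3, and integer costs up to $n^\alpha$ allow a smaller exponent precisely when $\alpha<1$.
For $k$-coverage, our Levenshtein bound nearly matches the size of the output, and our weighted bound is conditionally tight for combinatorial algorithms.

We have not determined the exponents of the restricted problems under Hamming and Levenshtein distance.
The recently announced bounds $\omega(1,\gamma,1)\le1+\gamma+1/(4\gamma)$ for $\gamma\ge1/2$~\cite{Uzn} and $\omega\le9/4$~\cite{Nine} would lower them to $2.69$ and $2.79$ through Theorems~\ref{t:ham} and~\ref{t:small}.
It also remains open whether fast matrix multiplication can improve Theorem~\ref{t:cov}, and what happens over a constant alphabet, where our reductions do not apply.

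\end{document}
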